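\documentclass{elsart3}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Gloc}{G_{\rm loc}}
\def\k{{\mathbf k}}
\def\p{{\mathbf p}}
\def\q{{\mathbf q}}
\def\v{{\mathbf v}}
\def\K{{\mathbf K}}

\begin{document}
\begin{frontmatter}

\title{Penetration depth of $d$-wave superconductors with a finite density of
strong impurities: exact temperature and field dependence in the dilute limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the superfluid stiffness of a $d$-wave superconductor with a
concentration $n$ of random point impurities as a closed function of
temperature and superflow, and prove that it is exact as $n\to0$ with all
multiple scattering included. For unitary scatterers the penetration depth has
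a minimum at $T\simeq0.48\gamma$, where $\gamma\propto[n/\ln(1/n)]^{1/2}$, and
rises on further cooling by a finite amount. A magnetic field $H$ reduces this
upturn as $1/H$. The self-consistent $T$-matrix approximation, which has no
upturn, fails in this limit.
\end{abstract}

\end{frontmatter}

Tsai and Hirschfeld \cite{th1} showed that one unitary scatterer adds a term
of order $1/[T\ln(\Delta_0/T)]$ to the penetration depth $\lambda$ of a
$d$-wave superconductor, and proposed it as a cause of the upturns seen in
Zn-doped YBCO \cite{bonn}. They later computed numerically how a superflow
along a crystal axis cuts this term off \cite{th2}. At finite concentration
they could only estimate how many impurities remain isolated. The standard
theory for that case, the self-consistent $T$-matrix approximation (SCTMA),
gives a monotonic $\lambda(T)$ with a $T^2$ law \cite{hg}. It also underlies
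the calculations of the nonlinear response in Refs.~\cite{xys,ds}, although it
is known to be uncontrolled in two dimensions \cite{ntw}. A one-impurity
calculation cannot decide whether there is an upturn, because its singular
term overtakes the pure linear term just where all orders in the concentration
become comparable. Here we determine the response in that regime, for any
scattering strength and any direction of flow.

The small parameter is $1/\ln(1/n)$. Each resonance is weakly coupled to the
nodal quasiparticles, while a thermal quasiparticle overlaps logarithmically
many resonances. We therefore expect the impurities to act as a flat band
hybridized with the nodes. This picture is familiar as the
non-self-consistent average $T$-matrix approximation, the first term of the
group expansions used for $d$-wave and Dirac systems in Refs.~\cite{psl,sl}.
It is also close in spirit to the laws of large numbers proved for
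Schr\"odinger operators with many point interactions \cite{fht,ccf}. What we
add is a proof that it gives the exact nonlinear stiffness, and the resulting
law for $\lambda(T,H)$.

We take a periodic square lattice of $N$ sites and set $\hbar$, $k_B$, the
lattice constant and a typical band energy to one. For pair momentum $2\q$ the
Nambu Hamiltonian is $\Ham=\Ham_0+U\tau_3\eta$, where $\Ham_0$ has matrix
\be
h(\k,\q)=\begin{pmatrix}\xi_{\k+\q}&\Delta_\k\\
\Delta_\k&-\xi_{\k-\q}\end{pmatrix}.
\ee
The occupations $\eta_x$ are independent, and equal 1 with probability $n$ and
0 otherwise. As in Refs.~\cite{th1,th2}, the pair potential is held fixed.
The functions $\xi_\k$ and $\Delta_\k$ are real trigonometric polynomials,
with the full square symmetry and $d_{x^2-y^2}$ symmetry respectively. We
assume that $\varepsilon_\k=(\xi_\k^2+\Delta_\k^2)^{1/2}$ vanishes only at
four nodes $\pm\K_1,\pm\K_2$ on the zone diagonals, where $\v_a=\nabla\xi$ and
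$\nabla\Delta$ have nonzero lengths $v_F$ and $v_\Delta$. The Doppler shifts
at the nodes are $\pm u_a$, with $u_a=\v_a\cdot\q$. The stiffness is
$\rho_{ij}=\partial_i\partial_jf$, where $\partial_i=\partial/\partial q_i$ and
\be
f=-\frac TN\big\langle\Tr\ln[2\cosh(\Ham/2T)]\big\rangle .
\ee
Brackets denote the disorder average. We write $\rho_0>0$ for the stiffness of
the pure infinite lattice at $T=0$, $\q=0$.

With $\int_\k=\int d^2k/(2\pi)^2$, define
\begin{gather}
\nu=\frac{2}{\pi v_Fv_\Delta},\qquad L=\frac12\ln\frac1n,\qquad
\gamma^2=\frac{n}{\nu L},\nonumber\\
E_0=\frac{c_0-U^{-1}}{\nu L},\qquad
c_0=-\int_\k\frac{\xi_\k}{\varepsilon_\k^2}.
\end{gather}
For strong scatterers $E_0$ is, to logarithmic accuracy, the energy of the
one-impurity resonance \cite{bsr,sw}. The unitary limit is $E_0=0$. Vacancies
are included as the limit $U^{-1}\to0$.

\medskip\noindent{\bf Theorem.} {\it Fix $R>1$. For all sufficiently small
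$n$, all $U\neq0$, $\gamma/R\le T\le R\gamma$, $|\q|\le R\gamma$ and all
sufficiently large $N$,
\be
\rho_{ij}=\rho_0\delta_{ij}-\nu\sum_{a=1,2}v_{ai}v_{aj}\Lambda(u_a,T)
+O\Big(\frac{\gamma\ln L}{\sqrt L}\Big).
\label{main}
\ee
The constant in the error depends only on $R$, $\xi$ and $\Delta$. Here
\be
\Lambda=\phi(x_1)+\phi(x_2)+\phi(x_3)-2\phi(E_0),
\label{Lam}
\ee
where $\phi(x)=T\ln[2\cosh(x/2T)]$ and the $x_j$ are the three real roots of
$(x-u)(x^2-E_0^2)=\gamma^2x$. In the unitary limit
\be
\Lambda=T\ln\Big[\cosh\frac{\sqrt{u^2+4\gamma^2}}{2T}+\cosh\frac{u}{2T}\Big].
\label{unit}
\ee}

The proof starts from an exact expression in the impurity $T$-matrix. Let
$z=i\omega$, where $\omega>0$ is a fermionic Matsubara frequency. Let
$G_0=(z-\Ham_0)^{-1}$, and let $P$ project on the $N_i$ impurity sites. The
inverse $T$-matrix of all the impurities together is the $2N_i\times2N_i$
matrix
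\be
M=U^{-1}\tau_3-PG_0P .
\ee
Its determinant equals $\det(z-\Ham)/\det(z-\Ham_0)$ up to a factor
independent of $\q$. From
\be
\cosh(x/2T)=\prod_{\omega>0}(1+x^2/\omega^2)
\label{prod}
\ee
we obtain, with $\Phi=N^{-1}\langle\Tr\ln M\rangle$,
\be
\rho_{ij}-\rho_{ij}^{\rm pure}=-2T\sum_{\omega>0}\re\partial_i\partial_j\Phi .
\label{sum}
\ee
We evaluate this sum in six steps.

Throughout, $C$ denotes constants depending only on $R,\xi,\Delta$, and
$\ell=\ln L$. We write $h_i=\partial_ih$ and $h_{ij}=\partial_i\partial_jh$,
use $|\cdot|$ for the Frobenius norm of a $2\times2$ block, and set
$\im X=(X-X^\dagger)/2i$. If $\im X\ge b>0$, then $\|X^{-1}\|\le1/b$,
$\im X^{-1}\le0$, and the principal logarithm of $X$ is defined. Momentum sums
are written as integrals. At fixed $n$ they converge uniformly in the
remaining parameters, so the bounds below hold for all large $N$.

(i) We first dispose of the high frequencies. For real $\q$ and
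$G=(z-\Ham)^{-1}$,
\[
\partial_i\partial_j\ln\det(z-\Ham)=-\Tr(Gh_iGh_j+Gh_{ij}).
\]
The difference $G-G_0$ has rank at most $2N_i$, and both resolvents have norm
at most $1/\omega$. The impurities therefore change the first trace by at most
$CN_i/\omega^2$. For the second trace, subtract
$(z-U\tau_3\eta)^{-1}-z^{-1}$ from $G-G_0$. The subtracted term is diagonal in
the sites and does not contribute, since $h_{ij}$ has no on-site elements. The
remainder has rank at most $4N_i$ and, by the resolvent identity, norm at most
$2\|\Ham_0\|/\omega^2$. Hence $|\partial_i\partial_j\Phi|\le Cn/\omega^2$, and
the frequencies $\omega>\gamma L^2$ contribute $O(\gamma/L)$ to (\ref{sum}).

From now on $\pi\gamma/R\le\omega\le\gamma L^2$, so that
\be
n\le C\omega^2L,\qquad \ln(1/\omega)=L+O(\ell).
\label{window}
\ee

(ii) Next we need bounds on the pure propagator. We let $\q$ be complex, in
the convex set $\mathcal Q$ given by $|\re\q|\le R\gamma+b\omega$ and
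$|\im\q|\le b\omega$. The constant $b$ is chosen so small that
$\im(z-h)\ge\omega/2$ on $\mathcal Q$. Let $\p$ be the momentum measured from
the nearest node, so that $\varepsilon_\k\ge p/C$. For any matrix $X$ with
$\im X\le0$ and $|X|\le C\omega$,
\be
|(z-h-X)^{-1}|\le C/(\omega+p).
\label{G}
\ee
This follows from the imaginary part when $p\le C\omega$, and from a Neumann
series about $h(\k,0)$ otherwise.

Put $\Gloc=\int_\k G_0$. Its derivative
$\partial_i\Gloc=\int_\k G_0h_iG_0$ vanishes at $\q=0$, where $G_0$ is even in
$\k$ and $h_i$ is odd. By (\ref{G}), the integrand changes by at most
$C\omega/(\omega+p)^3$ within $\mathcal Q$. At $\q=0$ we have
$G_0=-(i\omega+\xi\tau_3+\Delta\tau_1)/(\omega^2+\varepsilon^2)$, whose
$\tau_1$ part integrates to zero. Thus on $\mathcal Q$
\begin{align}
|\partial_i\Gloc|&\le C,\nonumber\\
\Gloc&=c_0\tau_3-i\omega\nu\ln(1/\omega)+O(\omega).
\label{loc}
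\end{align}

We now split $G_0$ at the momentum $\kappa=\gamma L^3$. Let
$\chi=\chi_0(p/\kappa)$, where $\chi_0$ is smooth, lies between 0 and 1,
equals 1 on $[0,1]$ and vanishes beyond 2. Define
\begin{gather}
g=\chi G_0,\qquad s^{-1}=U^{-1}\tau_3-\int_\k(1-\chi)G_0,\nonumber\\
\Sigma=ns,\qquad \tilde g=\chi\,(z-h-\chi\Sigma)^{-1}.
\end{gather}
Then $\im g\le0$ and $\tilde g=g+g\Sigma\tilde g$. We write $g(r)$ and
$\tilde g(r)$ for the real-space kernels.

To bound $g(0)$, pair the momenta $\pm\p$ around each node and use
$X^{-1}+Y^{-1}=X^{-1}(X+Y)Y^{-1}$. The terms linear in $\p$ cancel in $X+Y$,
which is therefore $O(\omega+\kappa^2)=O(\omega)$. It follows that
\[
|g(0)|\le C\omega\int_{p<2\kappa}(\omega+p)^{-2}\le C\omega\ell .
\]
Together with (\ref{window}) and (\ref{loc}) this gives
\be
s^{-1}=\nu L(z-E_0\tau_3)+O(\omega\ell).
\label{s}
\ee
With $\sigma=1/(\omega L)$ we then have $\im s^{-1}\ge1/(C\sigma)$ and
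$|s|\le C\sigma$, whatever the value of $U$. In particular $\im\Sigma\le0$ and
$|\Sigma|\le C\gamma^2/\omega\le C\omega$. So (\ref{G}) and the pairing
argument apply to $\tilde g$ as well. Using Parseval's identity for the sums,
we find
\begin{gather}
|g(0)|+|\tilde g(0)|\le C\omega\ell,\quad
\sum_r\big(|g(r)|^2+|\tilde g(r)|^2\big)\le C\ell,\nonumber\\
|\partial_ig(r)|\le C\ell,\qquad \sum_r|\partial_ig(r)|^2\le C/\omega^2 .
\label{ker}
\end{gather}

(iii) Close pairs and clusters of impurities can be strongly coupled, so their
effect must be bounded without an expansion. Let
\be
M_1=s^{-1}-PgP,\qquad\Phi_1=N^{-1}\langle\Tr\ln M_1\rangle .
\ee
Since $\im g\le0$, we have $\|M_1^{-1}\|\le C\sigma$ for every configuration.
The difference $M_1-M$ is the off-site part of $PFP$, where $F=(1-\chi)G_0$.

The function $(1-\kappa^2\nabla_\k^2)F$ vanishes for $p<\kappa$ and is bounded
by $C/p$ elsewhere. The Cauchy--Schwarz and Parseval relations give
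\begin{align*}
\Big(\sum_r|F(r)|\Big)^2&\le\sum_r\frac1{(1+\kappa^2r^2)^2}
\int_\k|(1-\kappa^2\nabla_\k^2)F|^2\\
&\le CL/\kappa^2 .
\end{align*}
Periodizing $F(r)$ cannot increase the sum on the left. The mean trace norm of
$M_1-M$ is therefore at most $CNn^2\sqrt L/\kappa$.

Also, $\im M=PG_0^\dagger\,\im(z-\Ham_0)\,G_0P\ge\omega/C$. The same lower
bound holds for $M_1$, and so for every matrix on the segment between the two.
Integrating the derivative of $\Tr\ln$ along this segment, we get on
$\mathcal Q$
\be
|\Phi-\Phi_1|\le\frac{Cn^2\sqrt L}{\omega\kappa}\le\frac{C\gamma^2}{\sqrt L}.
\label{e1}
\ee

(iv) The matrix $M_1$ has the approximate inverse $A=s+sP\tilde gPs$. Indeed,
$\tilde g-g=g\,ns\,\tilde g$ gives
\be
M_1A=1-W,\qquad W=Pg\,(\eta-n)s\,\tilde gPs .
\ee
With $B=\partial_iM_1$ we then have exactly
\be
\partial_i\Phi_1=N^{-1}\langle\Tr BA\rangle
+N^{-1}\langle\Tr BM_1^{-1}W\rangle .
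\label{split}
\ee
We show that the last term is small.

The on-site blocks of $B$ equal $-\partial_i\Gloc$, and the others equal
$-\partial_ig(x-y)$. Let $\beta_x^2=\sum_y\eta_y|B_{xy}|^2$. Conditioned on
$x$ being occupied, or on $x$ and one other given site being occupied, its
mean is at most
\be
C(\ell^2+n/\omega^2)\le CL .
\label{beta}
\ee
The blocks of $W$ are
\[
W_{xy}=\eta_x\eta_y\sum_w(\eta_w-n)a_w,\quad
a_w=g(x-w)\,s\,\tilde g(w-y)\,s .
\]
For $x\ne y$, the terms with $w\ne x,y$ are independent and have mean zero, so
\[
\langle|W_{xy}|^2\rangle\le n^2\Big(2|a_x|^2+2|a_y|^2+n\sum_w|a_w|^2\Big).
\]
By (\ref{ker}) and (\ref{window}), the sum of this over $y$ is at most
\[
Cn^2\sigma^4(\omega^2\ell^3+n\ell^2)\le Cn^2\sigma^4\omega^2L\ell^2 .
\]
By (\ref{beta}), the mean squared Hilbert--Schmidt norm of $B$ is at most
$CNnL$. The Cauchy--Schwarz inequality now bounds the contribution of the
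off-site blocks of $W$ to (\ref{split}) by
\[
C\sigma\,(nL)^{1/2}\,n\sigma^2\omega L^{1/2}\ell
\le Cn\sigma^3\omega^2L^{3/2}\ell .
\]

For the on-site blocks we use $|(BM_1^{-1})_{xx}|\le C\sigma\beta_x$ and
$|W_{xx}|\le\eta_x\sum_w(\eta_w+n)|a_w|$. By (\ref{beta}) and (\ref{ker}),
their contribution is at most
\begin{align*}
C\sigma n\sqrt L\Big(|a_x|+n\sum_w|a_w|\Big)
&\le Cn\sigma^3\sqrt L\,(\omega^2\ell^2+n\ell)\\
&\le Cn\sigma^3\omega^2L^{3/2}\ell .
\end{align*}
Inserting $\sigma=1/(\omega L)$ and $n=\nu\gamma^2L$, we conclude that
\be
N^{-1}|\langle\Tr BM_1^{-1}W\rangle|\le\frac{C\gamma^2\ell}{\omega\sqrt L}.
\label{e2}
\ee

(v) The first term of (\ref{split}) can be averaged directly. It equals
\[
-n\,\tr\big[(s+s\tilde g(0)s)\,\partial_i\Gloc\big]
-n^2\sum_{r\ne0}\tr\big[s\tilde g(-r)s\,\partial_ig(r)\big].
\]
Dropping $s\tilde g(0)s$ and adding the term $r=0$ changes this by
$O(n\sigma^2\omega\ell)=O(\gamma^2\ell/\omega L)$. What remains is
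\be
-\tr\big[\Sigma\,\partial_i\Gloc\big]
-\int_\k\tr\big[\Sigma\tilde g\Sigma\,\partial_ig\big].
\label{avg}
\ee
By (\ref{s}), $\Sigma$ differs by $O(\gamma^2\ell/\omega L)$ from
\be
\Sigma_0=\gamma^2(z-E_0\tau_3)^{-1},
\ee
which does not depend on $\q$. In (\ref{avg}), $\partial_i\Gloc$ is bounded
and the integrand is $O(|\Sigma|^2/(\omega+p)^3)$. So we may replace $\Sigma$
by $\Sigma_0$ everywhere, with error $O(\gamma^2\ell/\omega L)$. We may then
replace $\chi$ by 1, with error $O(\gamma^4/\omega^2\kappa)$.

Let $\bar G=(z-h-\Sigma_0)^{-1}$. Since $\partial_iG_0=G_0h_iG_0$ and
$G_0(\Sigma_0+\Sigma_0\bar G\Sigma_0)G_0=\bar G-G_0$, the result is
$-\int_\k\tr[(\bar G-G_0)h_i]=\partial_i\bar\Phi$, where
\[
\bar\Phi=\int_\k\tr[\ln(z-h-\Sigma_0)-\ln(z-h)] .
\]
The functions $\Phi$, $\Phi_1$ and $\bar\Phi$ are analytic on $\mathcal Q$,
which contains a ball of radius $b\omega$ around each real $\q$ with
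$|\q|\le R\gamma$. Apply Cauchy's estimate to (\ref{e1}) and to the bound just
obtained for $\partial_i(\Phi_1-\bar\Phi)$. This gives
\be
|\partial_i\partial_j(\Phi-\bar\Phi)|\le\frac{C\gamma^2\ell}{\omega^2\sqrt L}.
\ee
Because $T\sum_{\omega>0}\omega^{-2}=1/8T$, replacing $\Phi$ by $\bar\Phi$ in
(\ref{sum}) costs $O(\gamma\ell/\sqrt L)$.

(vi) It remains to evaluate, for real $\q$,
\begin{align*}
\partial_i\partial_j\bar\Phi=-\int_\k\tr\big[&\bar Gh_i\bar Gh_j-G_0h_iG_0h_j\\
&+(\bar G-G_0)h_{ij}\big].
\end{align*}
The last term is $O(\gamma^2L/\omega)$. The rest of the integrand is
$O(|\Sigma_0|/(\omega+p)^3)$. Near a node with velocity $\v$ and shift $u$ we
put $h\simeq u+\epsilon_1\tau_3+\epsilon_2\tau_1$ and $h_i\simeq v_i$, where
$\epsilon_1$ and $\epsilon_2$ are the linear parts of $\xi$ and $\Delta$. This
changes the integrand by $O(|\Sigma_0|/(\omega+p)^2)$. The total error,
including that of extending $\p$ to the whole plane, is again
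$O(\gamma^2L/\omega)$. Summed over frequencies it is $O(\gamma^2L\ell)$, which
is negligible.

The $\tau_3$ part of $\Sigma_0$ only shifts $\epsilon_1$. Its $\tau_0$ part
replaces $\omega$ by
\be
\tilde\omega=\omega+\frac{\gamma^2\omega}{\omega^2+E_0^2}.
\label{wt}
\ee
With $\zeta=\tilde\omega+iu$ we have
$\tr\bar G^2=2(\epsilon^2-\zeta^2)/(\epsilon^2+\zeta^2)^2$, where $\epsilon$
is the distance from the shifted node in the $(\epsilon_1,\epsilon_2)$ plane.
Its integral over a disc of large radius $\epsilon_c$ is
\[
\frac{\ln(\epsilon_c^2/\zeta^2)-2}{2\pi v_Fv_\Delta}+o(1),
\]
regardless of the shift. Subtracting the pure value and adding the four nodes,
we find
\be
\partial_i\partial_j\bar\Phi\simeq\frac\nu2\sum_av_{ai}v_{aj}
\ln\frac{\tilde\omega^2+u_a^2}{\omega^2+u_a^2}.
\ee
The logarithm is at most $2\gamma^2/\omega^2$, so the sum over $\omega$ may be
extended to infinity.

The pure stiffness is the Yip--Sauls result \cite{ys},
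\[
\rho^{\rm pure}_{ij}=\rho_0\delta_{ij}-\nu\sum_av_{ai}v_{aj}\phi(u_a)
+O(\gamma^2).
\]
It follows from the same linearization and from
$\sum_\pm\int_0^\infty\epsilon\,[-n_F'(\epsilon\pm u)]\,d\epsilon=2\phi(u)$,
where $n_F$ is the Fermi function. This proves (\ref{main}) with
\be
\Lambda=\phi(u)+T\sum_{\omega>0}\ln\frac{\tilde\omega^2+u^2}{\omega^2+u^2}.
\label{Lsum}
\ee
Finally, $i\tilde\omega-u=\prod_j(z-x_j)/(z^2-E_0^2)$. The $x_j$ are real,
being the eigenvalues of a level $u$ coupled with amplitude $\gamma/\sqrt2$ to
each of two levels $\pm E_0$. Equation (\ref{prod}) now turns (\ref{Lsum})
into (\ref{Lam}). For $E_0=0$ the roots are $0$, $E_+$ and $-E_-$, with
\[
E_\pm=\sqrt{\gamma^2+u^2/4}\pm u/2,
\]
and we obtain (\ref{unit}). This completes the proof.\hfill$\square$

\medskip
The one-impurity problem is the high-temperature tail of this result. For
$E_0=0$ and $T\gg\gamma$,
\be
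\Lambda=\phi(u)+\frac{n}{\nu L}\,\frac{\tanh(u/2T)}{2u}+O(\gamma^4/T^3).
\label{tail}
\ee
At $u=0$ the second term is the singular term of Ref.~\cite{th1}. At $u\ne0$
it gives in closed form, to logarithmic accuracy, the suppression by the field
studied in Ref.~\cite{th2}, where our $u$ is called $\omega_s$.

Such a tail does not by itself imply an upturn. At $u=E_0=0$ the SCTMA
equation reduces in the dilute limit to
$\tilde\omega=\omega+\gamma^2/\tilde\omega$, in place of (\ref{wt}). Its
solution satisfies
$\ln\tilde\omega^2=\pi^{-1}\int_0^\pi\ln(\omega^2+4\gamma^2\cos^2\theta)\,d\theta$,
so (\ref{Lsum}) becomes
\be
\Lambda_{\rm SCTMA}=\frac1\pi\int_0^\pi\phi(2\gamma\cos\theta)\,d\theta .
\ee
This has the same tail $\gamma^2/4T$, yet it increases with $T$ everywhere,
starting from $2\gamma/\pi$. It differs from (\ref{unit}) by an amount of
order $\gamma$, so the SCTMA is not asymptotically exact. The two first
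disagree at order $n^2$, where the SCTMA has $-\gamma^4/32T^3$ and the exact
term is $-\gamma^4/96T^3$.

The exact function does have an upturn. Let
$S(y)=\ln(1+e^{-y})+w(y)$, with $w(y)=y/(e^y+1)$, be the entropy of a
two-level system. It falls strictly from $\ln2$ to 0 as $y$ grows. For $E_0=0$,
\be
\partial_T\Lambda=S(E_+/T)+S(E_-/T)-\ln2 ,
\label{slope}
\ee
which rises strictly from $-\ln2$ to $+\ln2$. At every $u$, therefore,
$\Lambda$ is convex in $T$ and has exactly one minimum, at a temperature
$T_m$. Well below it,
\be
\Lambda\simeq\tfrac12\sqrt{u^2+4\gamma^2}-T\ln2 .
\ee
The upturn is finite, and its slope is minus that of the pure superconductor.
At $u=0$ the condition $S(\gamma/T_m)=\frac12\ln2$ gives $T_m\simeq0.478\gamma$
and $\Lambda(0,T_m)\simeq0.780\gamma$, compared with $\Lambda(0,0)=\gamma$.
The convergence in (\ref{main}) is uniform on each window
$\gamma/R\le T\le R\gamma$. The exact stiffness is thus nonmonotonic for all
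sufficiently small $n$, with its extremum in the window at $T_m+o(\gamma)$.

The height of the upturn, $D(u)=\Lambda(u,0)-\Lambda(u,T_m)$, decreases
strictly with $u>0$. To see this, put $y_\pm=E_\pm/T_m$. Since $\Lambda$ is
stationary at $T_m$,
\[
D'(u)=T_m\,\frac{w(y_+)-w(y_-)}{E_++E_-}.
\]
If $y_-\ge1.3$ this is negative, because $w$ decreases there. If $y_-<1.3$, we
use (\ref{slope}) and $S'(y)\ge-y/4$ to get
\[
w(y_+)<S(y_+)=\ln2-S(y_-)\le y_-^2/8<w(y_-).
\]
For large $u$, note that
\begin{align}
\Lambda(u,T)-\Lambda(u,0)={}&-\tfrac12E_-+T\ln(1+e^{-E_+/T})\nonumber\\
&+T\ln\cosh(E_-/2T).
\label{large}
\end{align}
The last two terms are positive, and at $T=\gamma$ they sum to at most
$\gamma e^{-u/\gamma}+E_-^2/8\gamma$. Hence
$D=\gamma^2/2u+O(\gamma^3/u^2)$.

Detuning from unitarity, in contrast, removes the upturn at a sharp threshold.
At $u=0$, with $E_1=(E_0^2+\gamma^2)^{1/2}$, Eq.~(\ref{Lam}) gives
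\[
\partial_T\Lambda=\ln2-2\big[S(|E_0|/T)-S(E_1/T)\big].
\]
The maximum of the bracket over $T$ increases continuously from 0 to $\ln2$ as
$E_1/|E_0|$ goes from 1 to $\infty$. It reaches $\frac12\ln2$ at
$|E_0|/T\simeq1.5$, $E_1/T\simeq3.54$. So $\Lambda$ rises on cooling in some
range of $T$ if and only if $|E_0|<E_c$, where $E_c\simeq0.47\gamma$.

To obtain the measured penetration depth, consider a half-space of decoupled
planes parallel to the surface. Let the field lie in the planes, with the
screening current along a crystal axis or a diagonal. Each plane then carries
a uniform flow, and the London equation in the depth $y$ is
$\lambda_0^2\,d^2q/dy^2=\partial_qf/\rho_0$. Its first integral is
$\lambda_0^2(dq/dy)^2=2[f(q)-f(0)]/\rho_0$. The flux is proportional to the
surface value $q_s$, and the applied field to $|dq/dy|$ at the surface. The
differential penetration depth is therefore
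\[
\lambda=\lambda_0\sqrt{2\rho_0[f(q_s)-f(0)]}\,\big/\,\partial_qf(q_s).
\]
Inserting (\ref{main}) and expanding to first order in $\gamma$, we find
\be
\lambda(T,H)=\lambda_0+\frac{2\alpha}{\ln2}\int_0^1\theta\,
\Lambda(\theta u_H,T)\,d\theta+o(\gamma).
\label{lambda}
\ee
Here $\alpha=\lambda_0\nu v_F^2\ln2/2\rho_0$ is the slope $d\lambda/dT$ of the
pure material. The shift $u_H$ equals $ev_F\lambda_0H/c$ for current along a
diagonal, and is smaller by $\sqrt2$ for current along an axis.

For unitary scatterers, (\ref{slope}) shows that the curve (\ref{lambda}) has
a single minimum in every field. The height of its upturn is
\be
\lambda(0)-\lambda_{\min}\simeq
\begin{cases}
0.66\,\alpha T_m, & H=0,\\[2pt]
\alpha\gamma^2/(u_H\ln2), & u_H\gg\gamma,
\end{cases}
\label{height}
\ee
where the second line follows by integrating (\ref{large}). Suppression sets
in at $u_H\sim\gamma$. In terms of the field $H_0$ of Ref.~\cite{th2}, which is
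of the order of the thermodynamic critical field, this means
$H\sim H_0\gamma/\Delta_0\propto[n/\ln(1/n)]^{1/2}$. The estimate made there
is independent of $n$ and comes from interlayer dispersion, which our model
omits.

The result has three limitations. First, the limit $n\to0$ is taken at fixed
$T/\gamma$, so the value ``at $T=0$'' means the limit of the scaling function.
We make no claim about $T\to0$ at fixed $n$, where the inner structure of the
impurity band matters \cite{pl}. Second, the order parameter is not allowed to
relax around the impurities, an effect studied numerically in
Refs.~\cite{franz,grt}. Third, the error in (\ref{main}) falls only
logarithmically with $n$. The theorem establishes the upturn and its limiting
form, but it does not guarantee quantitative accuracy at the concentrations of
Ref.~\cite{bonn}.

Within these limits, the upturn is a property of typical random configurations
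and needs neither rare isolated impurities nor clustering. Several features
separate it from the upturn caused by surface Andreev states \cite{bkk}. The
minimum moves with concentration as $[n/\ln(1/n)]^{1/2}$, and the zero-field
height in (\ref{height}) is fixed by $T_m$ and the pure slope alone. In
addition, a flow along one diagonal leaves $u=0$ at the other pair of nodes.
By (\ref{main}), it reduces the upturn in the longitudinal response but leaves
the transverse one unchanged to leading order.

\end{document}
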